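# Hodge theory for overdetermined boundary problems without order reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman–Leder and Leder correct a sequence of operators on a compact manifold with boundary to a canonical complex with an $L^2$-orthogonal Hodge decomposition. They need "order-reduction" hypotheses on the lower-order terms. We prove that the canonical complex exists if and only if the principal symbols form exact sequences. For differential operators this is a finite-dimensional condition, and it is the same for Neumann and Dirichlet conditions. When the symbols are exact at all nonzero complex covectors, we compute the Euler characteristic. As an application, we remove the boundary-flatness assumption from Leder's theorem on the linearized Riemann curvature equations.

## 1. Introduction

### Previous results

Let $A_0,A_1,\dots$ be a sequence of differential operators of orders $m_k$ on a compact manifold with boundary. It need not be a complex. Kupferman and Leder [KL], for Neumann conditions, and Leder [L, Theorems 2.2–2.8], for Neumann and Dirichlet conditions, lift it to a canonical complex with an $L^2$-orthogonal Hodge decomposition. This solves gauge-fixed boundary problems for the original operators. Besides overdetermined ellipticity, they assume:

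* **(H1)** $\operatorname{ord}(A_{k+1}A_k)\le m_k$.
* **(H2)** Each $A_k$ has a Green formula with two normal systems of trace operators, and these supply the boundary conditions.
* **(H3)** In the Dirichlet case, the boundary operators satisfy $A_k(\ker B_k)\subset\ker B_{k+1}$.

Conditions (H1) and (H3) cannot in general be checked on principal symbols. The proofs use (H1) to make the correction an operator of order zero. Because of (H3), the theorem on linearized curvature [L, Theorem 1.4] assumes $\mathrm{Rm}_g|_{\partial M}=0$; otherwise a special zero-order term is added to the equation. The solvability theorem in the later paper [L2] has a similar restriction. The Euler characteristic is shown in [L] to be deformation invariant, but it is not computed.

A second line of work [KTT, SS], building on [RS], corrects any sequence with exact symbols to a complex. Those corrections depend on auxiliary order reductions, and the resulting decompositions need not be $L^2$-orthogonal. The two theories are compared in [L, §4.2.5], where neither set of hypotheses is regarded as implying the other.

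### New results

* **Theorem 1** removes (H1)–(H3). The canonical $L^2$ theory exists exactly when the principal symbols are exact. The operators may be nonlocal, and any boundary conditions with surjective symbols are allowed.
* **Theorem 2** turns this into linear algebra for differential operators. It also shows that the Neumann theory exists if and only if the Dirichlet theory does.
* **Theorem 3** computes the Euler characteristics, under exactness at complex covectors, as $\mu\,\chi(M)$ and $\mu\,\chi(M,\partial M)$ with an explicit integer $\mu$.

Section 6 treats linearized curvature for every metric. It also gives sequences for which (H1) fails whatever lower-order terms are added to $A_1$.

The recursion defining the lift comes from [KL], and corrections by projections also appear in [KTT, SS]. Our method reduces orders only on the source of each operator. This keeps the $L^2$ inner product on the target and avoids Green formulae altogether.

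The use of complex covectors to test coercivity goes back to Aronszajn and K. T. Smith; see [Sw] for the Neumann problem of first-order complexes. For curved BGG sequences on closed manifolds, the index was computed in [Go].

**Scope.** Theorem 2.9 of [L] also allows different orders among the components of a single $A_k$. Our inductive step, Proposition 5, allows this too and uses no order-reduction hypothesis. We prove the purely symbolic criterion only with one order per level. That setting includes Theorem 2.2 of [L] and all four theorems of its introduction. We do not treat the "disrupted" variant of [L].

## 2. Statements

### 2.1 The calculus

Let $M$ be a compact Riemannian manifold of dimension $n\ge2$ with smooth, possibly empty, boundary. Bundles are Hermitian of constant rank; real bundles are complexified.

A *section space* is $\mathcal E=C^\infty(M;E)\oplus C^\infty(\partial M;F)$, with its $L^2$ inner product and Sobolev completions $H^s$. Kernels, ranges and orthogonal complements are taken in smooth sections unless stated otherwise.

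Let $\Psi^m$ denote the classical Boutet de Monvel operators of order $m$ and class $\max(m,0)$ between section spaces, normalized as in [SS, §3.1]. Such an operator $T$ has two kinds of principal symbols $\sigma(T)$:

* interior symbols, at points of $S^*M$, acting on $E_x$;
* boundary symbols, at points of $S^*\partial M$, acting on $(\mathcal S_+\otimes E_x)\oplus F_x$, where $\mathcal S_+=\mathcal S([0,\infty))$.

These *model spaces* carry $L^2$ inner products. A statement about "the symbols" refers to all points of both kinds.

We use three standard facts; see [RS, G90, G96] and the summaries in [SS, §3.1] and [MNS, §1].

**(F1)** If $T_i$ has order $m_i$ and class $r_i$, then $T_2T_1$ has order $m_1+m_2$ and class $\max(r_1,r_2+m_1)$, and symbols multiply. An element of $\Psi^m$ maps $H^s\to H^{s-m}$ for $s\ge\max(m,0)$. Its symbols vanish exactly when its order is at most $m-1$. For $m=0$ this is equivalent to compactness on $L^2$. For $m\le0$, $\Psi^m$ is closed under $L^2$ adjoints, and $\sigma(T^*)=\sigma(T)^*$.

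**(F2)** For each $m\ge0$ there is an *order reduction*: an invertible $\Lambda\in\Psi^{-m}$ with $\Lambda^{-1}\in\Psi^m$.

**(F3)** If $T\in\Psi^0$ has injective symbols, then $S=T^*T$ is elliptic. Its $L^2$ kernel is finite-dimensional and smooth. If $\varpi$ is the orthogonal projection onto this kernel, then $S^+=(S+\varpi)^{-1}-\varpi$ lies in $\Psi^0$.

### 2.2 The lifting theorem

The data are section spaces $\mathcal E_0,\dots,\mathcal E_{N+1}$, integers $m_k\ge0$, and operators in $\Psi^{m_k}$,
$$A_k:\mathcal E_k\to\mathcal E_{k+1},\qquad B_k:\mathcal E_k\to C^\infty(\partial M;J_k),\qquad 0\le k\le N.$$
Their symbols are $a_k$ and $b_k$. **We assume throughout that the $b_k$ are surjective.** The case $J_k=0$, meaning no boundary condition, is allowed. Objects with index $-1$ are zero.

**Definition.** Let $\mathcal A_k,\mathcal B_k\in\Psi^{m_k}$ have symbols $a_k,b_k$. Put
$$\mathcal D_k=\ker\mathcal B_k,\qquad R_k=\mathcal A_{k-1}\mathcal D_{k-1},\qquad Z_k=R_k^\perp .$$
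These operators form a *Hodge lift* if, for $0\le k\le N$:

* **(L1)** $(\mathcal A_k,\mathcal B_k)$ vanishes on $R_k$ and equals $(A_k,B_k)$ on $Z_k$.
* **(L2)** $\mathcal H^k=Z_k\cap\ker A_k\cap\ker B_k$ is finite-dimensional.
* **(L3)** There is $G_k\in\Psi^{-m_k}$, with values in $\mathcal D_k$, such that $P_{k+1}=\mathcal A_kG_k$ is the $L^2$-orthogonal projection of $\mathcal E_{k+1}$ onto $R_{k+1}$.

Thus $(\mathcal D_\bullet,\mathcal A_\bullet)$ is a complex, and $u\in Z_k$ is the gauge condition.

**Theorem 1.** *Put $\mathfrak r_k=a_{k-1}(\ker b_{k-1})$. The following are equivalent.*

1. *The symbols are exact: $\mathfrak r_k=\ker a_k\cap\ker b_k$ for $0\le k\le N$.*
2. *For $0\le k\le N$, we have $\mathfrak r_k\subset\ker a_k\cap\ker b_k$ and $\mathfrak r_k^\perp\cap\ker a_k\cap\ker b_k=0$.*
3. *A Hodge lift exists.*

*The lift is then unique and has the following properties.*

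**(a)** *For $0\le k\le N$ there are orthogonal decompositions, with projections in $\Psi^0$,*
$$\mathcal E_k=R_k\oplus\mathcal H^k\oplus C_k,\qquad \ker(\mathcal A_k|_{\mathcal D_k})=R_k\oplus\mathcal H^k .$$
*Here $C_k$ is the smooth range of the adjoint. That is, it consists of those $f\in\mathcal E_k$ for which some $v\in\mathcal E_{k+1}$ satisfies $\langle\mathcal A_ku,v\rangle=\langle u,f\rangle$ for all $u\in\mathcal D_k$.*

**(b)** *Let $\Pi_k$ be the orthogonal projection onto $\mathcal H^k$. One can choose $G_k$ with values in $Z_k\cap\ker B_k$ so that*
$$\mathcal A_{k-1}G_{k-1}u+G_k\mathcal A_ku=u-\Pi_ku$$
*for all $u\in H^s$, $s\ge m_k$, with $\mathcal B_ku=0$.*

**(c)** *The corrections are*
$$\mathcal A_{k+1}-A_{k+1}=-A_{k+1}A_kG_k,\qquad \mathcal B_{k+1}-B_{k+1}=-B_{k+1}A_kG_k .$$
*The first has order at most $\operatorname{ord}(A_{k+1}A_k)-m_k$, and has class zero if the $A_k$ are differential. The second vanishes under (H3).*

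**(d)** *For $k<N$, the problem*
$$A_ku=f,\qquad B_ku=0,\qquad u\in Z_k$$
*is solvable if and only if $\mathcal A_{k+1}f=0$, $\mathcal B_{k+1}f=0$ and $f\perp\mathcal H^{k+1}$. The solutions are $G_kf+\mathcal H^k$.*

Under ellipticity and (H1)–(H3), Leder constructs a Hodge lift with $\mathcal A_k-A_k\in\Psi^0$ and $\mathcal B_k=B_k$. His Neumann case is our case $J_k=0$. By uniqueness his lift is ours, and (c) recovers both additional properties. Condition 2 plays the role of his overdetermined ellipticity.

### 2.3 Differential operators

Now suppose that $\mathcal E_k=C^\infty(M;E_k)$, that $E_{N+1}=0$, and that the $A_k$ are differential operators with $a_{k+1}a_k=0$. The interior symbol $a_k(\zeta)=a_k(x,\zeta)$ is a polynomial, so it is defined for complex $\zeta$.

Let $t\ge0$ be a collar coordinate, $\nu=dt$ and $D=-i\partial_t$. The boundary symbol of $A_k$ is $a_k(\xi'+D\nu)$. Writing $e^+$ for extension by zero, set
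$$\mathfrak d_k(\xi')=\{u\in\mathcal S_+\otimes E_{k,x}:\ a_k(\xi'+D\nu)e^+u=e^+a_k(\xi'+D\nu)u\}.$$
These are the $u$ for which the model operator integrates by parts without boundary terms. They form a subcomplex.

*Neumann conditions* means $J_k=0$. *Dirichlet conditions* means $B_k=(B_{k,j})_{0\le j<m_k}$, where:

* $B_{k,j}$ is a differential boundary operator of order $j$, with values in a bundle $J_{k,j}$;
* the coefficient $\ell_{k,j}$ of $D^j$ in $B_{k,j}$ is surjective;
* $\ker b_k(\xi')=\mathfrak d_k(\xi')$ for all real $\xi'\ne0$.

Lower-order terms are arbitrary. To place $B_k$ in $\Psi^{m_k}$, compose $B_{k,j}$ with an invertible operator of order $m_k-j-\frac12$ on $\partial M$.

**Theorem 2.** *The following are equivalent.*

1. *There is a Hodge lift with Neumann conditions.*
2. *Dirichlet conditions exist, and some (equivalently, every) choice of them has a Hodge lift.*
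3. *The sequence $a_\bullet(x,\zeta)$ is exact for every real $\zeta\neq0$, and also for $x\in\partial M$ and $\zeta=\xi'+z\nu$ with $0\ne\xi'\in T_x^*\partial M$ and $z\in\mathbb C$.*

Call the symbols *$\mathbb C$-exact* if they are exact at every nonzero complex covector.

**Theorem 3.** *Suppose the symbols are $\mathbb C$-exact. Put $d_k=m_0+\dots+m_{k-1}$ and*
$$\mu=\frac{(-1)^n}{n!}\sum_k(-1)^kd_k^{\,n}\operatorname{rk}E_k .$$
*Then $\mu$ is an integer, and*
$$\sum_k(-1)^k\dim\mathcal H^k=\begin{cases}\mu\,\chi(M)&\text{for Neumann conditions,}\\ \mu\,\chi(M,\partial M)&\text{for Dirichlet conditions.}\end{cases}$$

## 3. Proof of Theorem 1

**Lemma 4.**

1. *If $\beta\in\Psi^0$ has surjective symbols, then $K=1-\beta^*(\beta\beta^*)^+\beta$ lies in $\Psi^0$ and projects onto $\ker\beta$. Its symbols project onto $\ker\sigma(\beta)$.*
2. *For every idempotent $e\in\Psi^0$ there is an orthogonal projection $U\in\Psi^0$ with $Ue=e$ and $eU=U$.*

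*Proof.* (1) The symbols of $\beta^*$ are injective, so (F3) gives $K\in\Psi^0$. We have $\beta K=0$, and $1-K$ has $\beta$ as a right factor. Both facts pass to the symbols.

(2) We use the Kerzman–Stein formula. Let $U$ be the orthogonal projection onto $eL^2$. Then $Ue=e$ and $eU=U$, hence $Ue^*=U$. So $UW=e$ for $W=1+e-e^*$.

Since $W-1$ is skew-adjoint, $W$ is invertible and has injective symbols. By (F3), $W^{-1}=(W^*W)^+W^*\in\Psi^0$. Hence $U=eW^{-1}\in\Psi^0$. ∎

The next result is the inductive step. In it, $\Lambda$ may be any diagonal matrix of order reductions, possibly of different nonpositive orders.

**Proposition 5.** *Let $P\in\Psi^0$ be an orthogonal projection. Suppose that:*

* *$A\Lambda$, $B\Lambda$ and $\tilde P=\Lambda^{-1}P\Lambda$ lie in $\Psi^0$;*
* *$\beta=B\Lambda(1-\tilde P)$ has surjective symbols;*
* *the column $(A\Lambda,B\Lambda,\tilde P)$ has injective symbols.*

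*Put $V=\ker P\cap\ker B$. Then $\mathcal H=V\cap\ker A$ is finite-dimensional. Let $\Pi$ be its orthogonal projection. There is $G\in\Lambda\Psi^0$, with values in $V$, such that $AG$ is the orthogonal projection onto $AV$ and $GA=1-\Pi$ on $V$. Moreover,*
$$\operatorname{ran}\sigma(AG)=\sigma(A\Lambda)\,\mathfrak v,\qquad\text{where }\ \mathfrak v=\ker\sigma(\tilde P)\cap\ker\sigma(B\Lambda).$$

*Proof.* Take $K$ from Lemma 4(1) and put $e=(1-\tilde P)K$. Then $\tilde Pe=0$ and $B\Lambda e=\beta K=0$. Conversely, if $\tilde Pw=0$ and $B\Lambda w=0$, then $\beta w=0$, so $ew=w$. Hence $e$ is an idempotent with range $\Lambda^{-1}V$. The same argument shows that $\sigma(e)$ has range $\mathfrak v$.

Let $U$ be given by Lemma 4(2). Then $U$ and $\sigma(U)$ have these same ranges. Put
$$T=A\Lambda U,\qquad S=T^*T+1-U.$$
The column $(T,1-U)$ has injective symbols by hypothesis. By (F3), $S^+\in\Psi^0$, and $\ker S=\Lambda^{-1}\mathcal H$ is finite-dimensional. Let $\varpi$ be the orthogonal projection onto $\ker S$.

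Since $SU=US=T^*T$, the operator $S^+$ commutes with $U$, and
$$S^+T^*T=U-\varpi .$$
Define
$$G=(1-\Pi)\Lambda S^+T^*.$$
As $\Pi$ is smoothing, $G\in\Lambda\Psi^0$. As $T^*=UT^*$, the values of $G$ lie in $V$. Furthermore,
$$AG=TS^+T^*,\qquad (AG)T=T(U-\varpi)=T.$$
So $AG$ is a self-adjoint projection with range $\operatorname{ran}T=AV$. The same two identities give $\operatorname{ran}\sigma(AG)=\operatorname{ran}\sigma(T)=\sigma(A\Lambda)\mathfrak v$.

Finally, if $u=\Lambda w\in V$, then $Au=Tw$. Hence $GAu=(1-\Pi)\Lambda(w-\varpi w)=(1-\Pi)u$. ∎

We now prove Theorem 1. At level $k$, let $\Lambda\in\Psi^{-m_k}$ be an order reduction. The implication 1⇒2 is immediate.

**2⇒3.** We construct orthogonal projections $P_k\in\Psi^0$ whose symbols $p_k$ have range $\mathfrak r_k$. Start with $P_0=0$. Given $P_k$, define
$$\mathcal A_k=A_k(1-P_k),\qquad\mathcal B_k=B_k(1-P_k).\tag{1}$$
Condition 2 gives $a_kp_k=0$ and $b_kp_k=0$. So these operators have symbols $a_k$ and $b_k$.

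We check the hypotheses of Proposition 5 for $A_k,B_k,P_k$. The three operators lie in $\Psi^0$ by (F1). The symbol of $\beta=\mathcal B_k\Lambda$ is $b_k\sigma(\Lambda)$, which is surjective. The column has injective symbols by condition 2, because $\ker p_k=\mathfrak r_k^\perp$.

The proposition gives $G_k\in\Psi^{-m_k}$ with values in $V=\ker P_k\cap\ker B_k$. Put $P_{k+1}=A_kG_k=\mathcal A_kG_k$. We have
$$\mathcal D_k=\operatorname{ran}P_k\oplus V,\qquad\ker b_k=\mathfrak r_k\oplus(\ker p_k\cap\ker b_k).$$
The first splitting gives $\operatorname{ran}P_{k+1}=A_kV=\mathcal A_k\mathcal D_k=R_{k+1}$. The second, together with $a_k\mathfrak r_k=0$, gives $\operatorname{ran}p_{k+1}=\mathfrak r_{k+1}$. This completes the induction, and (L1)–(L3) hold.

**3⇒1.** Apply Lemma 4(1) to $\beta=\mathcal B_k\Lambda$. Then $\Lambda K$ has range $\mathcal D_k$, and its symbol has range $\ker b_k$. For $k<N$, (L1) says that both $\mathcal A_{k+1}$ and $\mathcal B_{k+1}$ annihilate $\mathcal A_k\Lambda K$. Taking symbols gives $\mathfrak r_{k+1}\subset\ker a_{k+1}\cap\ker b_{k+1}$.

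For $u\in\mathcal D_k$, (L3) shows that $u-G_k\mathcal A_ku$ lies in $\mathcal D_k\cap\ker\mathcal A_k$. By (L1), its image under $1-P_k$ lies in $\mathcal H^k$. So the operator
$$\Lambda^{-1}(1-P_k)(1-G_k\mathcal A_k)\Lambda K\in\Psi^0$$
has finite rank, and its symbols vanish.

Consequently every $u\in\ker a_k\cap\ker b_k$ satisfies
$$u=\sigma(P_k)u=a_{k-1}\sigma(G_{k-1})u.$$
Since $b_{k-1}\sigma(G_{k-1})=0$, we get $u\in\mathfrak r_k$.

**Uniqueness.** By (L3), $\mathcal E_k=R_k\oplus Z_k$. Hence (L1) determines level $k$ from level $k-1$.

**Properties (a)–(d).** For $u\in\mathcal D_k$ we have $(1-P_k)u\in V$. Proposition 5 then gives
$$G_k\mathcal A_ku=u-P_ku-\Pi_ku.\tag{2}$$
If $u\in H^s$, $s\ge m_k$, and $\mathcal B_ku=0$, then $u=\Lambda K\Lambda^{-1}u$. So $\mathcal D_k$ is dense in this Sobolev kernel, and (b) follows from (2).

Equation (2) also gives the second decomposition in (a). For the first, we show that $C_k=(R_k\oplus\mathcal H^k)^\perp$. Taking $u\in R_k\oplus\mathcal H^k$ in the definition of $C_k$ gives one inclusion. Conversely, let $f\perp R_k\oplus\mathcal H^k$. Then $v=G_k^*f$ is smooth by (F1), and (2) gives $\langle\mathcal A_ku,v\rangle=\langle u,f\rangle$ on $\mathcal D_k$.

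Part (c) follows from (1), the identity $P_{k+1}=A_kG_k$, and (F1). Part (d) follows from (a) and $A_kV=R_{k+1}$. ∎

## 4. Proof of Theorem 2

In both lemmas, $x\in\partial M$ is suppressed from the notation.

**Lemma 6.** *Let $\xi'$ be a real or complex tangential covector. Suppose that $a_\bullet(\nu)$ is exact, and that $a_\bullet(\xi'+z\nu)$ is exact for all real $z$. Let $\Sigma(\xi')$ be the set of $z\in\mathbb C$ where the latter sequence is not exact.*

1. *The complex $\mathcal S_+\otimes E_\bullet$ is exact if and only if $\Sigma(\xi')$ misses the upper half-plane.*
2. *The complex $\mathfrak d_\bullet(\xi')$ is exact if and only if $\Sigma(\xi')$ misses the lower half-plane.*

*Proof.* Regard $a_\bullet(\xi'+z\nu)$ as a finite complex of free modules over the principal ideal domain $\mathbb C[z]$. By the Smith normal form, it is a direct sum of two-term complexes
$$\mathbb C[z]\xrightarrow{\ f\ }\mathbb C[z],\qquad f\ne0.\tag{3}$$
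There are no one-term summands, because the complex is exact at some $z$. The zeros of the polynomials $f$ make up $\Sigma(\xi')$. On any $\mathbb C[D]$-module, the complex is therefore exact if and only if every $f(D)$ is bijective.

On $\mathcal S_+$, the operator $D-z$ is bijective for $\operatorname{Im}z<0$. For $\operatorname{Im}z>0$ it annihilates $e^{izt}$. This proves part 1.

For part 2, use the module
$$\dot{\mathcal S}=e^+\mathcal S_+\oplus\mathbb C[D]\delta .$$
For $\operatorname{Im}z>0$, the operator $D-z$ is bijective on $\dot{\mathcal S}$; its inverse is convolution with $ie^+e^{izt}$. For $\operatorname{Im}z<0$ it is not surjective, since pairing with $e^{-izt}$ annihilates its range.

Identify $\mathfrak d_k$ with the set of $u\in\dot{\mathcal S}\otimes E_k$ such that neither $u$ nor $a_ku$ contains $\delta$-terms. It remains to show that this inclusion is an isomorphism on cohomology. Both injectivity and surjectivity follow from the next claim.

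*Claim.* If $a_ku$ has no $\delta$-terms, then $u-a_{k-1}v$ has none for some $v\in\dot{\mathcal S}\otimes E_{k-1}$.

Let $cD^j\delta$ be the highest $\delta$-term of $u$. The coefficient of $D^{j+m_k}\delta$ in $a_ku$ is $a_k(\nu)c$, so $a_k(\nu)c=0$. Hence $c=a_{k-1}(\nu)c'$ for some $c'$. Subtracting $a_{k-1}\big(c'(D-i)^{j-m_{k-1}}\delta\big)$ from $u$ removes the highest term. Repeating this proves the claim. ∎

**Lemma 7.** *Suppose $a_\bullet$ is exact at all nonzero real covectors, and let $r_k$ be the rank of $a_k$ there. Then Dirichlet conditions exist. For every choice of them:*

* *$b_k(\xi')$ has a right inverse $\rho_k(\xi')$ that is polynomial in $\xi'$;*
* *$\ker b_k(\xi')=\mathfrak d_k(\xi')$ for all complex $\xi'$;*
* *$\ker\ell_{k,j}=\ker a_k(\nu)$, and so $\operatorname{rk}J_{k,j}=r_k$.*

*Proof.* The ranks are constant, since $\operatorname{rk}E_k=r_k+r_{k-1}$. Write $m=m_k$ and
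$$\alpha(w)=a_k(\nu+w\xi')=\sum_l\alpha_l(\xi')w^l.$$
We have $De^+u=e^+Du-iu(0)\delta$. So the coefficient of $D^{m-1-j}\delta$ in $a_ke^+u$ is $-ig_ju$, where
$$g_ju=\sum_{l+q=j}\alpha_l(\xi')D^qu(0).$$
Thus $u\in\mathfrak d_k$ if and only if $\alpha(w)\sum_qD^qu(0)w^q=0$ modulo $w^m$.

Let $\varpi$ be the orthogonal projection onto $I=\operatorname{ran}a_k(\nu)$. The $(r_k+1)$-minors of $a_k$ vanish identically. For small $w$, the map $\varpi\alpha(w)$ is onto $I$, so it has the same kernel as $\alpha(w)$. Hence $\alpha(w)=c(w)\varpi\alpha(w)$ with $c$ holomorphic near $0$.

It follows that $\mathfrak d_k(\xi')$ is the kernel of $b^0=(\varpi g_j)_{j<m}$, for every complex $\xi'$. The coefficient of $D^j$ in $\varpi g_j$ is onto $I$. So any differential boundary operators with symbols $\varpi g_j$ are Dirichlet conditions.

Now let $b$ be the symbol of any Dirichlet conditions. On the jets $(D^qu(0))_{q<m}$, both $b$ and $b^0$ are triangular with surjective diagonal entries. Back-substitution gives right inverses $\rho$ and $\rho^0$ whose blocks are homogeneous polynomials in $\xi'$.

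Equality of the kernels is equivalent to the two identities $b=b\rho^0b^0$ and $b^0=b^0\rho b$. These are polynomial in $\xi'$, so they extend from real $\xi'\neq0$ to all complex $\xi'$. Taking $\xi'=0$ gives the last assertion. ∎

*Proof of Theorem 2.* By Theorem 1, each of the three conditions includes exactness at nonzero real covectors, so assume this. Dirichlet conditions then exist by Lemma 7.

By Theorem 1 and Lemma 6, the Neumann lift exists if and only if $\Sigma(\xi')$ misses the upper half-plane for all real $\xi'\ne0$. For any Dirichlet conditions, the same holds with the lower half-plane. Homogeneity gives $\Sigma(-\xi')=-\Sigma(\xi')$. So each requirement says that all the sets $\Sigma(\xi')$ are empty. ∎

## 5. Proof of Theorem 3

### 5.1 Quasicomplexes

A *quasicomplex* is a bounded operator $T$ of degree one on a finitely graded Hilbert space $X$, with $T^2$ compact. It is *Fredholm* if $hT+Th-1$ is compact for some bounded $h$ of degree $-1$. Equivalently, $T+T^*$ is Fredholm.

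Its index is the index of $T+T^*:X_{\rm even}\to X_{\rm odd}$. This is invariant under compact perturbations, norm-continuous Fredholm homotopies and equivalent changes of inner product. For a complex it is the Euler characteristic. See [T].

We also need additivity. Suppose that $X'\subset X$ is a closed, graded, invariant subspace, and that the quasicomplexes $X'$ and $X/X'$ are Fredholm. Then
$$\operatorname{ind}X=\operatorname{ind}X'+\operatorname{ind}(X/X').\tag{4}$$
To see this, write $T$ as a triangular matrix and multiply its off-diagonal entry by $\tau\in[0,1]$, obtaining $T_\tau$. Let $h$ be the direct sum of the two homotopies. Modulo compact operators, $hT_\tau+T_\tau h$ is unipotent and commutes with $T_\tau$. Hence every $T_\tau$ is Fredholm, and $T_0$ is a direct sum.

### 5.2 Closed manifolds

A *weighted symbol complex* is a bundle $C=\bigoplus C^k_d$, with degrees $k$ and integer weights $d$, together with a smooth family of differentials $c(x,\zeta)$ of degree one. The block from weight $d$ to weight $d'$ must be a homogeneous polynomial in $\zeta$ of degree $d'-d$.

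A *quantization* of $c$ is a differential operator with these blockwise principal symbols. It is a quasicomplex on $\bigoplus H^{s-d}(C^k_d)$. Put
$$\Phi_C(\tau)=\sum_{k,d}(-1)^k\operatorname{rk}(C^k_d)\,\tau^d .$$

**Lemma 8.** *Let $c$ be a $\mathbb C$-exact weighted symbol complex on a closed manifold $\Omega$ of dimension $l\ge1$. Then $\Phi_C=(1-\tau)^l\varphi$ with $\varphi\in\mathbb Z[\tau^{\pm1}]$. Every quantization is Fredholm, with index $\varphi(1)\chi(\Omega)$.*

*Proof.* Conjugate by order reductions with scalar symbols $|\xi|^{s-d}$. This gives an operator $T$ of order zero whose symbol on the unit sphere is $c$. So $T+T^*$ is elliptic, and the symbol class of its even part is $[c]\in K_c(T^*\Omega)$.

By $\mathbb C$-exactness, $[c]$ is the restriction of a class in $K_c(W)$, where $W=T^*\Omega\otimes\mathbb C$. By the Thom isomorphism, that class equals $y\cdot[\Lambda^\bullet W,\zeta\wedge]$ for some $y\in K(\Omega)$.

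The second factor restricts to the de Rham symbol. The de Rham operator twisted by $y$ has index $\operatorname{rk}(y)\chi(\Omega)$ on each component [AS, Ro].

To find the rank, restrict to one fibre $\mathbb C^l$. Let $\tau\in S^1$ act by scalar multiplication on $\zeta$ and by $\tau^d$ on $C^k_d$. Then $c$ is equivariant. By the equivariant Thom isomorphism [AS], its class is $\varphi(\tau)[\Lambda^\bullet\mathbb C^l,\zeta\wedge]$ for some $\varphi\in\mathbb Z[\tau^{\pm1}]$.

Restricting to $\zeta=0$ gives $\Phi_C=(1-\tau)^l\varphi$. Forgetting the action gives $\operatorname{rk}y=\varphi(1)$. ∎

### 5.3 Neumann conditions

Give $E_k$ the weight $d_k$, and put $\Phi(\tau)=\sum(-1)^k\operatorname{rk}(E_k)\tau^{d_k}$. The fibrewise argument above gives $\Phi=(1-\tau)^n\varphi$. Substituting $\tau=e^\theta$ and comparing coefficients of $\theta^n$ gives $\varphi(1)=\mu$. In particular, $\mu\in\mathbb Z$.

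Fix an integer $s\ge m_0+\dots+m_N$ and put $X_k=H^{s-d_k}(M;E_k)$. By Theorem 1(a,b), the Neumann lift is a Fredholm complex on $X$ with cohomology $\mathcal H^\bullet$. It is a compact perturbation of $A$. So its Euler characteristic $\chi_{\rm N}$ equals $\operatorname{ind}(X,A)$. This number is unchanged under homotopies of $\mathbb C$-exact symbols.

*Extension to the double.* After such a homotopy, assume that $a$ is independent of $t$ in a collar. Choose a cutoff $\psi(t)$ supported in the collar and equal to $1$ near $t=0$. Put
$$a'(\xi'+z\nu)=a(\xi'+e^{i\pi\psi(t)}z\nu)$$
in the collar, and $a'=a$ elsewhere.

Scaling $\psi$ to zero is a $\mathbb C$-exact homotopy from $a'$ to $a$. Near the boundary, $a'$ is the mirror image of $a$. So $a$ on $M$ and $a'$ on a second copy $M'$ glue to a smooth $\mathbb C$-exact complex on the double $\tilde M$. Quantize it.

The jumps of the normal derivatives give exact sequences
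$$0\to H^{s-d_k}(\tilde M)\to H^{s-d_k}(M)\oplus H^{s-d_k}(M')\to\bigoplus_{0\le j<s-d_k}H^{s-d_k-j-1/2}(\partial M)\to0,\tag{5}$$
with coefficients in $E_k$. The middle quasicomplex has index $2\chi_{\rm N}$. The left one has index $\mu\chi(\tilde M)$ by Lemma 8.

*The jet complex.* The operator induced on the right of (5) is a quantization of $a(\xi'+D\nu)$ acting on
$$\big(\mathbb C[[t]]/t^{s-d_k}\big)\otimes E_k.$$
This is a weighted symbol complex on $\partial M$, in which $t^jE_k$ has weight $d_k+j$.

We check that it is $\mathbb C$-exact. Let $\xi'\ne0$ be complex. All the polynomials in (3) are then constants, so $\mathbb C[[t]]\otimes E_\bullet$ is exact.

The subcomplex $t^{s-d_\bullet}\mathbb C[[t]]\otimes E_\bullet$ is exact too. Indeed, the leading term $ct^j$ of a cocycle satisfies $a_k(\nu)c=0$, so $c=a_{k-1}(\nu)c'$. Subtracting a multiple of $a_{k-1}(c't^{j+m_{k-1}})$ removes this term, and we iterate. Hence the quotient is exact.

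Since $\Phi(1)=0$, the polynomial of the jet complex is
$$\sum_k(-1)^k\operatorname{rk}(E_k)\frac{\tau^{d_k}-\tau^s}{1-\tau}=\frac{\Phi(\tau)}{1-\tau}.$$
Its index is therefore $\mu\chi(\partial M)$. Applying (4) to (5) gives
$$2\chi_{\rm N}=\mu\chi(\tilde M)+\mu\chi(\partial M)=2\mu\chi(M).$$

### 5.4 Dirichlet conditions

Now let $(\mathcal A,\mathcal B)$ be the Dirichlet lift, and let $\chi_{\rm D}$ be its Euler characteristic. On $X$, the operator $\mathcal A$ is a compact perturbation of $A$, so it has index $\chi_{\rm N}$.

The subspaces $X_k'=X_k\cap\ker\mathcal B_k$ are invariant, by (L1) and the density of $\mathcal D_k$ in $X'_k$. By Theorem 1(a,b), they form a Fredholm complex of index $\chi_{\rm D}$. It remains to identify $X/X'$.

Undo the normalization of the boundary orders, so that
$$\mathcal B_k:X_k\to Y_k=\bigoplus_{j<m_k}H^{s-d_k-j-1/2}(\partial M;J_{k,j}).$$
We claim that this map is onto. By Lemma 7, $\ell_{k,j}a_{k-1}(\nu)=0$. So $B_{k,j}A_{k-1}$ contains no normal derivative of order $j+m_{k-1}$, and it has class at most $j+m_{k-1}$. By (F1), $B_{k,j}A_{k-1}G_{k-1}$ has class at most $j$. Theorem 1(c) now gives
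$$\mathcal B_{k,j}u=\ell_{k,j}D^ju|_{\partial M}+(\text{a trace operator of order and class at most }j)\,u.$$
A system of this form with surjective $\ell_{k,j}$ is normal, and has a Poisson right inverse [G96, Definition 1.4.3 and Proposition 1.6.5]. Hence $X/X'\cong Y$.

Define $q_k(\xi')=b_{k+1}a_k\rho_k$, regarding jets as polynomials in $t$. Since $\mathfrak d_\bullet$ is a subcomplex, $q_kb_k=b_{k+1}a_k$. By Lemma 7, $q$ is a weighted symbol complex on $\partial M$, with $J_{k,j}$ of weight $d_k+j$.

For each complex $\xi'\ne0$, this complex is isomorphic to $(\mathcal S_+\otimes E_\bullet)/\mathfrak d_\bullet(\xi')$. By Lemma 6 it is exact. Its polynomial is
$$\sum_k(-1)^kr_k\frac{\tau^{d_k}-\tau^{d_k+m_k}}{1-\tau}=\frac{\Phi(\tau)}{1-\tau},$$
because $r_k+r_{k-1}=\operatorname{rk}E_k$. So a quantization $Q$ of $q$ has index $\mu\chi(\partial M)$.

The operator $\mathcal B_{k+1}\mathcal A_k-Q_k\mathcal B_k:X_k\to Y_{k+1}$ has vanishing principal symbols, so it is compact. Composing with a right inverse of $\mathcal B_k$ shows that the operator induced on $Y$ is a compact perturbation of $Q$. By (4),
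$$\chi_{\rm D}=\chi_{\rm N}-\mu\chi(\partial M)=\mu\,\chi(M,\partial M).\qquad∎$$

## 6. Applications

### 6.1 Linearized curvature for an arbitrary metric

Let $g$ be any Riemannian metric on $M$. Following [L], take $E_0=TM$, $E_1=S^2T^*M$, and
$$E_k=\ker\big(\Lambda^k\otimes\Lambda^2\to\Lambda^{k+1}\otimes\Lambda^1\big),\qquad 2\le k\le n,$$
where the map is the surjective Bianchi map. The operators are
$$A_0X=\tfrac12\mathcal L_Xg,\qquad A_1=\mathrm{DRm}_g,\qquad A_k=d^\nabla\quad(k\ge2).$$
Let $B_0$ be restriction to $\partial M$. Let $B_1$ consist of the linearized first and second fundamental forms. For $k\ge2$, let $B_k$ pull back the $\Lambda^k$ factor to $\partial M$, with its image bundle as target.

**Corollary 9.** *For every metric $g$, these data have a unique Hodge lift, and $\mathcal B_k=B_k$ for $k\neq2$. The problem*
$$\mathrm{DRm}_g\,h=f,\qquad\operatorname{div}_gh=0,\qquad B_1h=0$$
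*is solvable if and only if $\mathcal A_2f=0$, $\mathcal B_2f=0$ and $f\perp\mathcal H^2$. Moreover,*
$$\sum_k(-1)^k\dim\mathcal H^k=\tfrac{n(n+1)}2\,\chi(M,\partial M).$$
*For the Neumann lift, the sum is $\frac{n(n+1)}2\chi(M)$.*

*Proof.* The symbol sequence is that of the Calabi complex, which is exact at nonzero real covectors [KL, §5]. After identifying $TM$ with $T^*M$, it is $GL_n(\mathbb C)$-equivariant. This group acts transitively on nonzero complex covectors, so the sequence is $\mathbb C$-exact.

Next we check that the $B_k$ are Dirichlet conditions. For $k\ne1$, the space $\mathfrak d_k$ is defined by $a_k(\nu)u(0)=0$, which is the stated condition.

For $k=1$, use the proof of Lemma 7. With tangential indices $i,j$, the projection $\varpi$ selects the curvature components $(t,i,t,j)$. Up to a constant, their principal part is
$$\partial_t^2h_{ij}-\partial_t(\partial_ih_{tj}+\partial_jh_{ti})+\partial_i\partial_jh_{tt}.$$
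So $\mathfrak d_1$ is defined by $h_{ij}=0$ and $\partial_th_{ij}-\partial_ih_{tj}-\partial_jh_{ti}=0$ at $t=0$. These are the principal parts of $B_1h=0$. Theorems 1–3 therefore apply.

Diffeomorphisms fixing $\partial M$ pointwise preserve both fundamental forms, and pullback commutes with $d^\nabla$. Hence Theorem 1(c) gives $\mathcal B_k=B_k$ for $k\ne2$. Integration by parts gives $Z_1=\ker\operatorname{div}_g$, so the solvability statement is Theorem 1(d).

Finally, $d_0=0$ and $d_1=1$. For $k\ge2$ we have $d_k=k+1$ and $\operatorname{rk}E_k=\binom nk\binom n2-n\binom n{k+1}$. Comparing coefficients gives
$$\Phi(\tau)=\Big(n+\tbinom n2\tau\Big)(1-\tau)^n.$$
Thus $\mu=n(n+1)/2$. ∎

For example, let $M$ be a connected 3-manifold whose boundary is an orientable surface of genus $\gamma$. Then $\chi(M,\partial M)=\gamma-1$. Also $\mathcal H^0=0$, since a Killing field vanishing on the boundary is zero. Hence the obstruction space satisfies
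$$\dim\mathcal H^2\ge6\gamma-6\qquad\text{for every metric.}$$

### 6.2 Sequences with no order reduction

Let $M\subset\mathbb R^2$ be a compact smooth domain and let $r\ge2$. Put $X=\partial_x$ and $Y=\partial_y+x$, so that $[X,Y]=1$. For $u=(u_0,\dots,u_r)$ and $f=(f_0,\dots,f_{r+1})$, define
$$(A_0u)_j=Xu_j+Yu_{j-1},\qquad A_1f=\sum_{j=0}^{r+1}(-1)^jX^jY^{r+1-j}f_j,$$
with $u_{-1}=u_{r+1}=0$. These are the symmetrized derivative of rank-$r$ tensors and the Saint-Venant operator, coupled to a non-flat connection.

Write $(\xi,\eta)$ for the symbols of $(\partial_x,\partial_y)$. At every nonzero complex covector, $a_0$ is injective, $a_1\ne0$ and $a_1a_0=0$. Counting dimensions shows that the symbols are $\mathbb C$-exact. So both Hodge lifts exist, and $\mu=(r+1)(r+2)/2$.

**Proposition 10.** *For every differential operator $C$ of order at most $r$,*
$$\operatorname{ord}\big((A_1+C)A_0\big)\ge r>\operatorname{ord}A_0.$$

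*Proof.* From $Y^qX=XY^q-qY^{q-1}$ we obtain
$$A_1A_0u=-\sum_{j=0}^r(-1)^j(r+1-j)X^jY^{r-j}u_j.$$
Suppose that $(A_1+C)A_0$ has order less than $r$. Then the degree-$r$ symbol $(c_j)$ of $C$ satisfies $c_j\xi+c_{j+1}\eta=0$ for $0\le j\le r$. This forces $\eta^{r+1}$ to divide $c_0$, so all the $c_j$ vanish.

Now let $(c_j)$ denote the degree-$(r-1)$ symbol of $C$. It satisfies
$$c_j\xi+c_{j+1}\eta=(-1)^j(r+1-j)\xi^j\eta^{r-j}.$$
Let $\kappa_j$ be the coefficient of $\xi^{j-1}\eta^{r-j}$ in $c_j$, with $\kappa_0=\kappa_{r+1}=0$. Then $\kappa_j+\kappa_{j+1}=(-1)^j(r+1-j)$. The alternating sum over $0\le j\le r$ gives $0=(r+1)(r+2)/2$, a contradiction. ∎

So (H1) fails for every choice of lower-order terms in $A_1$. Since $A_1A_0$ has order exactly $r$, any correction of $A_1$ that makes it annihilate the range of $A_0$ has order at least $r-1$. The order bound in Theorem 1(c) is therefore sharp.
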